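\documentclass{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\fN}{\mathfrak N}
\newcommand{\wG}{\widehat G}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\pt}{\operatorname{pt}}

\begin{document}

\title[Integral Poisson algebras of garlands]{Integral Poisson algebras of garlands with cycles and their quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A garland in a manifold $M$ is a finite collection of maps of compact manifolds to $M$, together with marked points at which the maps agree. Chernov constructed a graded Poisson algebra on the rational oriented bordism of the space of garlands, assuming that the gluing graphs are forests and that the components have the same odd dimension. We construct a Poisson algebra with integer coefficients, for all graphs and all dimensions, in any multiplicative homology theory for which $M$ is oriented. Chernov's algebra is recovered by symmetrization.

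We also quantize the algebra over $\Z$. An even bracket comes from a star product, and an odd bracket comes from a Batalin--Vilkovisky operator. The operations that close a cycle cannot in general be defined by transversality. We define them by proving that every space of garlands is an absolute neighborhood retract.
\end{abstract}

\maketitle

\section{Basic definitions and main results}

Throughout, $M$ is a smooth $m$-manifold without boundary, $\Delta\subset M\times M$ is the diagonal, and $\fN$ is a set of nonempty compact smooth manifolds. The space $C(N,M)$ of continuous maps has the compact-open topology. Oriented bordism is denoted by $\Omega_*$.

\begin{defin}[graphs]
A \emph{graph} $\Gamma$ consists of a finite linearly ordered set of \emph{vertices}, a label $N_v\in\fN$ for each vertex $v$, and a finite set of \emph{marks}. Each mark has an \emph{index}, which is a nonempty sequence of vertices $v_1\le\dots\le v_r$. The $r$ positions in this sequence are the \emph{legs} of the mark. Marks with the same index are linearly ordered. There is at most one isomorphism between two graphs preserving all these data, and we identify isomorphic graphs. The empty graph is allowed.

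A mark with index $(i,j)$, $i<j$, is an \emph{edge}; it \emph{starts} at $i$ and \emph{ends} at $j$. A \emph{forest} is a graph whose marks are all edges and which has no cycles. Two edges with the same index count as a cycle.
\end{defin}

\begin{defin}[spaces of garlands]
For a mark $e$ with index $(v_1,\dots,v_r)$ put $P_e=N_{v_1}\times\dots\times N_{v_r}$, and put $P^\Gamma=\prod_eP_e$. The space of \emph{garlands of type $\Gamma$} is the subspace
\[
G^\Gamma\subset P^\Gamma\times\prod_v C(N_v,M)
\]
of all $(x,f)$ such that $f_{v_1}(x_{e,1})=\dots=f_{v_r}(x_{e,r})$ for every mark $e$. Marked points are allowed to coincide. We put
\[
\wG=\bigsqcup_{\text{all }\Gamma}G^\Gamma,\qquad G=\bigsqcup_{\text{forests }\Gamma}G^\Gamma .
\]
\end{defin}

The space $G$ is Chernov's space $G_{\fN,M}$. His main result \cite[Theorems 1.4 and 1.6]{Ch} assumes that $M$ is oriented and that $\fN$ consists of closed connected oriented manifolds of one odd dimension $n$. It says that $\Omega_*(G)\otimes\Q$ is a graded Poisson algebra, with a product $\star$ and a bracket of degree $2n-m$. We denote his bracket by $\{\cdot,\cdot\}_{\rm Ch}$.

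\begin{defin}[coefficients and kernels]
Let $E$ be a homotopy associative and commutative ring spectrum. We assume that $M$ is $E$-oriented, and we fix the Thom class $u\in E^m(M\times M,M\times M\setminus\Delta)$. Oriented bordism is the case $E=MSO$. For $E=MO$ or $E=H\Z/2$, every $M$ is allowed.

A \emph{kernel of degree $k$} is an arbitrary family of classes $\kappa_{N,N'}\in E_k(N\times N')$, where $N,N'\in\fN$. If $\fN$ consists of closed $E$-oriented $n$-manifolds, there are two main examples. The \emph{intersection kernel} is $\kappa_{N,N'}=[N\times N']$, with $k=2n$. The \emph{coincidence kernel}, with $k=n$, is the class of the diagonal for $N=N'$ and zero for $N\ne N'$.
\end{defin}

We fix a kernel of degree $k$ and put $d=k-m$. Definition~\ref{operations} gives a product and a bracket on $E_*(\wG)$. The product places two garlands side by side. The bracket also joins them by a new edge, whose two ends range over the kernel.

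\begin{thm}\label{mainP}
These operations make $E_*(\wG)$ a graded Poisson algebra over $\Z$, and $E_*(G)$ is a Poisson subalgebra. That is, the product is associative, unital, graded commutative and of degree $0$, the bracket has degree $d$, and for homogeneous $a,b,c$ we have
\begin{enumerate}
\item $\{a,b\}=-(-1)^{(|a|+d)(|b|+d)}\{b,a\}$;
\item $\{a,\{b,c\}\}=\{\{a,b\},c\}+(-1)^{(|a|+d)(|b|+d)}\{b,\{a,c\}\}$;
\item $\{a,bc\}=\{a,b\}c+(-1)^{(|a|+d)|b|}\,b\{a,c\}$.
\end{enumerate}
In particular, for oriented $M$ and closed oriented components of any dimension $n$, odd or even, the intersection kernel gives Poisson brackets of degree $2n-m$ on the integral groups $\Omega_*(\wG)$ and $\Omega_*(G)$.
\end{thm}

\begin{thm}\label{mainQ}
Let $\mathcal A$ be $E_*(\wG)$ or $E_*(G)$.
\begin{enumerate}
\item If $d$ is even, there is an associative unital $\Z[[\hbar]]$-bilinear product $*$ on $\mathcal A[[\hbar]]$ such that
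\[
a*b\equiv ab \bmod \hbar,\qquad a*b-(-1)^{|a||b|}b*a\equiv\hbar\{a,b\}\bmod\hbar^2 .
\]
For $\mathcal A=E_*(G)$ it is defined already on $\mathcal A[\hbar]$.
\item If $d$ is odd, $\mathcal A$ is a Batalin--Vilkovisky algebra. Namely, there is an operator $D$ of degree $d$ with $D1=0$, $D^2=0$ and
\[
(-1)^{|a|}\{a,b\}=D(ab)-(Da)b-(-1)^{|a|}a\,Db .
\]
\end{enumerate}
\end{thm}

The third theorem shows that Chernov's result is a consequence of Theorem~\ref{mainP}. The group $S_\nu$ acts on the forests with $\nu$ vertices, and on their garlands, by renumbering. For odd $n$, put $\Nm=\sum_{\beta\in S_\nu}\beta_*$ on the corresponding summand of $\Omega_*(G)$, and call the invariant classes \emph{symmetric}.

\begin{thm}\label{mainC}
Under Chernov's hypotheses, take $E=MSO$ and the intersection kernel. Then for $a,b\in\Omega_*(G)\otimes\Q$,
\[
\Nm(a\star b)=(\Nm a)(\Nm b),\qquad \Nm\{a,b\}_{\rm Ch}=\{\Nm a,\Nm b\}.
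\]
Chernov's algebra is the direct product of $\ker\Nm$, on which both of his operations vanish, and a subalgebra that $\Nm$ maps isomorphically onto the symmetric part of our algebra $\Omega_*(G)\otimes\Q$.
\end{thm}

\begin{remark}[the restrictions that are removed]
The extension of the bracket beyond forests is left open in \cite[Remark 1.10]{Ch}. Integral and unoriented versions are proposed in \cite[Remark 1.12]{Ch}, on the condition that the numbering of the vertices can be eliminated. We obtain both while keeping the numbering. The integral bracket detects classes that the rational one does not (Example~\ref{torsion}).

For even $n$, Chernov's bracket fails the Jacobi identity \cite[Appendix B]{Ch}. Ours differs from it by a sign that records the direction of the new edge; see Section~\ref{symmetric}. The coincidence bracket of \cite[Appendix E]{Ch} depends on an unproved transversality statement. Here it is the case of the coincidence kernel.

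Components of different dimensions are also covered. For each $k$ one can take $\kappa_{N,N'}=[N\times N']$ when $\dim N+\dim N'=k$, and zero otherwise.
\end{remark}

\begin{remark}[why cycles need a new method]
The operations $*$ and $D$ on $E_*(\wG)$ create cycles. Example~\ref{cycle} gives a nonzero term of $*$ for which no representative of the input class is transverse. Nor is $G^\Gamma$ in general a homotopy pullback, as is used in string topology \cite{CJ}. For two one-point components joined by two edges, $G^\Gamma$ is $M$, while the homotopy pullback is the free loop space. Our substitute for transversality is Theorem~\ref{ANR}, which rests on an explicit retraction that remains continuous when marked points collide.
\end{remark}

\begin{remark}[earlier work and borrowed ideas]
Garlands were introduced by Chernov and Rudyak \cite{CR}, following Chas and Sullivan \cite{CS}. They allowed marks with any number of legs and gave an argument for the Jacobi identity modulo $2$. They also proposed a Batalin--Vilkovisky operator for a different product; it is not our $D$. The pairwise cancellation in Section~\ref{Jacobi} follows the pattern of \cite{CR,Ch}.

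For circles in a surface, Andersen, Mattes and Reshetikhin defined a Poisson algebra of chord diagrams and studied its quantizations over $\mathbb C$ \cite{AMR1,AMR2}. Cattaneo, Fr\"ohlich and Pedrini sketched a version in higher dimensions \cite{CFP}. In those algebras the ends of chords cannot pass through one another, and the $4T$ relation is imposed. We do not address that relation.

Summing over shuffles instead of averaging is a standard device for species \cite{AM}. Once the edge operators exist, our formulas are modelled on Kontsevich's graph operad and its sign rules (see \cite{Wi}), the Moyal product \cite{Mo}, and the usual generator of an odd bracket \cite{Ge}. For one-point components, $D$ is a homological analogue of the graph differential of Bendersky and Gitler \cite{BG}. Capping with a Thom class and then retracting is familiar in string topology; see for instance \cite{HW}. Formula \eqref{envelope} adapts the classical Pasch--Hausdorff envelope.
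\end{remark}

\medskip\noindent{\bf Plan of the paper.}
Section~\ref{edges} constructs the operators that attach an edge. Sections~\ref{algebra} and~\ref{Jacobi} prove Theorem~\ref{mainP}, Section~\ref{quant} proves Theorem~\ref{mainQ}, and Section~\ref{symmetric} proves Theorem~\ref{mainC}. Section~\ref{examples} contains examples. The two topological results on which the construction rests are proved in Appendices~\ref{appANR} and~\ref{appcap}.

\section{Operations $\theta_e$ on $E_*(\wG)$}\label{edges}

We write ANR for an absolute neighborhood retract in the class of metrizable spaces.

\begin{thm}\label{ANR}
For every graph $\Gamma$, the space $G^\Gamma$ is an ANR.
\end{thm}

The proof is in Appendix~\ref{appANR}.

We use the standard products in $E$-theory \cite[Part III, \S9]{Ad}, with Koszul signs. Cross and cup products are associative and graded commutative. For open $A,B\subset X$ there is a natural cap product $E^p(X,A)\otimes E_q(X,A\cup B)\to E_{q-p}(X,B)$, and
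\begin{gather*}
(\gamma\cup\gamma')\cap x=\gamma\cap(\gamma'\cap x),\\
(\gamma\times\gamma')\cap(x\times x')=(-1)^{|\gamma'||x|}(\gamma\cap x)\times(\gamma'\cap x').
\end{gather*}
If $Z\subset U\subset X$ with $Z$ closed and $U$ open, we denote by $x_U$ the image of $x\in E_*(X)$ in $E_*(X,X\setminus Z)\cong E_*(U,U\setminus Z)$.

\begin{prop}\label{cap}
Let $X$ be an ANR, let $Z\subset X$ be a closed ANR, and let $\gamma\in E^p(X,X\setminus Z)$ and $x\in E_q(X)$. There is a unique class $\gamma\cap_Zx\in E_{q-p}(Z)$ whose image in $E_{q-p}(U)$ is $\gamma\cap x_U$ for every open $U\supset Z$. It has the following properties.
\begin{enumerate}
\item Let $\phi\colon X'\to X$ be a map such that $X'$ and $Z'=\phi^{-1}(Z)$ are ANRs. Then $\phi_*(\phi^*\gamma\cap_{Z'}x')=\gamma\cap_Z\phi_*x'$.
\item If $Y$ is an ANR and $y\in E_*(Y)$, then
\begin{align*}
(\gamma\times1)\cap_{Z\times Y}(x\times y)&=(\gamma\cap_Zx)\times y,\\
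(1\times\gamma)\cap_{Y\times Z}(y\times x)&=(-1)^{p|y|}\,y\times(\gamma\cap_Zx).
\end{align*}
\item Let $Z=Z_1\cap Z_2$, where $Z_1,Z_2$ are closed in $X$ and $Z_2$ is an ANR. For $\gamma_i\in E^*(X,X\setminus Z_i)$ we have
\[
(\gamma_1|_{Z_2})\cap_Z(\gamma_2\cap_{Z_2}x)=(\gamma_1\cup\gamma_2)\cap_Zx .
\]
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{appcap}.

\begin{defin}[operation $\theta_e$]
Let $e$ be an edge of $\Gamma$ with index $(i,j)$, and let $\Gamma-e$ be the graph obtained by deleting it. Define
\[
s_e\colon P_e\times G^{\Gamma-e}\to M\times M,\qquad s_e\bigl((y,z),(x,f)\bigr)=\bigl(f_i(y),f_j(z)\bigr).
\]
Then $s_e^{-1}(\Delta)=G^\Gamma$. Put $u_e=s_e^*u$ and $\kappa_e=\kappa_{N_i,N_j}\in E_k(P_e)$. By Theorem~\ref{ANR} and Proposition~\ref{cap} we can define
\[
\theta_e\colon E_q(G^{\Gamma-e})\to E_{q+d}(G^\Gamma),\qquad \theta_e\omega=u_e\cap_{G^\Gamma}(\kappa_e\times\omega).
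\]
We keep the symbol $\theta_e$ for the same operation in any subgraph containing $e$.
\end{defin}

\begin{thm}\label{theta}
\leavevmode
\begin{enumerate}
\item For distinct edges $e,e'$ of $\Gamma$, we have $\theta_e\theta_{e'}=(-1)^d\theta_{e'}\theta_e$ as maps from $E_*(G^{\Gamma-e-e'})$ to $E_*(G^\Gamma)$.
\item Suppose $\Gamma$ is the disjoint union of subgraphs $\Gamma'$ and $\Gamma''$, whose vertices may be interleaved, so that $G^\Gamma=G^{\Gamma'}\times G^{\Gamma''}$. Let $e$ be an edge of $\Gamma'$, $a\in E_*(G^{\Gamma'-e})$ and $b\in E_*(G^{\Gamma''})$. Then
\[
\theta_e(a\times b)=(\theta_ea)\times b,\qquad\theta_e(b\times a)=(-1)^{d|b|}\,b\times\theta_ea .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) In $X=P_e\times P_{e'}\times G^{\Gamma-e-e'}$, let $Z_1$ and $Z_2$ be defined by the equations of $e$ and $e'$ respectively. Then $Z_1\cong P_{e'}\times G^{\Gamma-e'}$, $Z_2=P_e\times G^{\Gamma-e}$ and $Z_1\cap Z_2=G^\Gamma$. All these spaces are ANRs. Pull $u$ back to classes $u_e,u_{e'}$ on $X$. By Proposition~\ref{cap}(2),
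\[
\kappa_e\times\theta_{e'}\omega=(-1)^{mk}\,u_{e'}\cap_{Z_2}(\kappa_e\times\kappa_{e'}\times\omega).
\]
By Proposition~\ref{cap}(3),
\[
\theta_e\theta_{e'}\omega=(-1)^{mk}(u_e\cup u_{e'})\cap_{G^\Gamma}(\kappa_e\times\kappa_{e'}\times\omega).
\]
Exchanging $e$ and $e'$ multiplies the right side by $(-1)^{m^2+k^2}=(-1)^d$.

(2) The class $u_e$ is pulled back from $P_e\times G^{\Gamma'-e}$, so the first formula is Proposition~\ref{cap}(2). The second follows from the first by graded commutativity of the cross product.
\end{proof}

\begin{remark}[the transverse case]\label{transverse}
Let $E=MSO$. We orient submanifolds by the rule that a positive normal frame followed by a positive tangent frame is positive. This rule co-orients $\Delta$. Let $s\colon X\to M\times M$ be a smooth map of a closed oriented manifold, transverse to $\Delta$. The rule then orients $W=s^{-1}(\Delta)$. By the geometric description of the Thom isomorphism, $s^*u\cap_W[X]=[W]$; we choose the sign of $u$ so that this holds.

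Suppose that $\kappa_e$ and $\omega$ are represented by maps $K\to P_e$ and $V\to G^{\Gamma-e}$, and that the composite $K\times V\to M\times M$ with $s_e$ is smooth and transverse to $\Delta$. Proposition~\ref{cap}(1) shows that $\theta_e\omega$ is represented by the natural map $W\to G^\Gamma$, where $W\subset K\times V$ is the preimage of $\Delta$.
\end{remark}

\section{The product, the bracket and the Leibniz identity}\label{algebra}

Since $E_*(\wG)=\bigoplus_\Gamma E_*(G^\Gamma)$, a class $a$ is determined by its components $a_\Gamma$. We define and compare classes one component at a time.

Fix $\Gamma$. For a set $S$ of vertices, let $\Gamma|S$ be the graph formed by $S$ and the marks with all legs on $S$, with the induced orders. We abbreviate $a_{\Gamma|S}$ to $a_S$.

A \emph{cut} of $\Gamma$ is an ordered partition $(S_1,\dots,S_l)$ of its vertices, with empty parts allowed, such that every mark meeting more than one part is an edge. These are the \emph{crossing edges}, and we denote their set by $C$. We have $G^{\Gamma-C}=\prod_pG^{\Gamma|S_p}$. Thus for a cut $(S,T)$ both $a_S\times b_T$ and $b_T\times a_S$ are classes in $E_*(G^{\Gamma-C})$, and
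\begin{equation}\label{swap}
b_T\times a_S=(-1)^{|a||b|}a_S\times b_T .
\end{equation}

If $S$ and $T$ are disjoint sets of vertices joined by exactly one edge $e$, put
\[
t(S,T)=\begin{cases}\theta_e&\text{if $e$ starts in $S$},\\ -(-1)^d\theta_e&\text{if $e$ starts in $T$}.\end{cases}
\]
If no edge joins them, put $t(S,T)=0$. In both cases
\begin{equation}\label{flip}
t(T,S)=-(-1)^d\,t(S,T).
\end{equation}

\begin{defin}[product and bracket]\label{operations}
For homogeneous $a,b\in E_*(\wG)$ put
\begin{align*}
(ab)_\Gamma&=\sum_{(S,T),\ C=\emptyset}a_S\times b_T,\\
\{a,b\}_\Gamma&=(-1)^{d|a|}\sum_{(S,T),\ |C|=1}t(S,T)(a_S\times b_T),
\end{align*}
where the sums run over cuts of $\Gamma$.
\end{defin}

Two given graphs occur in only finitely many ways as the sides of a cut with a given number of crossing edges. So only finitely many components are nonzero. The operations have degrees $0$ and $d$. They preserve $E_*(G)$, because two forests joined by at most one edge form a forest.

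\begin{thm}\label{Leibniz}
The product is associative, graded commutative and unital, and identities {\rm(1)} and {\rm(3)} of Theorem~\ref{mainP} hold.
\end{thm}

\begin{proof}
The unit is $1\in E_0(G^\emptyset)=E_0(\pt)$. Commutativity follows from \eqref{swap}. For a cut $(S_1,S_2,S_3)$ put
\begin{equation}\label{notation}
\xi=a_{S_1}\times b_{S_2}\times c_{S_3},\qquad t_{pq}=t(S_p,S_q).
\end{equation}
Both $((ab)c)_\Gamma$ and $(a(bc))_\Gamma$ equal the sum of $\xi$ over the cuts with no crossing edge. This proves associativity.

By \eqref{swap} and \eqref{flip},
\[
\{b,a\}=-(-1)^{d|b|+d+|a||b|+d|a|}\{a,b\},
\]
which is (1).

Each term of (3) is a sum over the cuts $(S_1,S_2,S_3)$ with exactly one crossing edge. By Theorem~\ref{theta}(2) and \eqref{swap}, such a cut contributes
\begin{align*}
&(-1)^{d|a|}(t_{12}+t_{13})\xi&&\text{to }\{a,bc\},\\
&(-1)^{d|a|}t_{12}\xi&&\text{to }\{a,b\}c,\\
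&(-1)^{d|a|+d|b|+|a||b|}t_{13}\xi&&\text{to }b\{a,c\}.
\end{align*}
This gives (3).
\end{proof}

\section{Proof of the Jacobi identity}\label{Jacobi}

Fix $\Gamma$ and keep the notation \eqref{notation}. Each term of identity (2) of Theorem~\ref{mainP} is a sum over the cuts $(S_1,S_2,S_3)$ that have exactly two crossing edges, joining different pairs of parts. For such a cut one of $t_{12},t_{13},t_{23}$ is zero.

By Theorem~\ref{theta}(2) and \eqref{swap}, the cut contributes
\begin{align*}
&(-1)^{d|b|}(t_{12}+t_{13})t_{23}\,\xi&&\text{to }\{a,\{b,c\}\},\\
&(-1)^{d|b|+d}(t_{13}+t_{23})t_{12}\,\xi&&\text{to }\{\{a,b\},c\},\\
&(-1)^{d|a|+|a||b|}(t_{21}+t_{23})t_{13}\,\xi&&\text{to }\{b,\{a,c\}\}.
\end{align*}
After multiplication by $(-1)^{(|a|+d)(|b|+d)}$, the sign in the last line becomes $(-1)^{d|b|+d}$. So it suffices to show that
\[
(t_{12}+t_{13})t_{23}=(-1)^d\bigl(t_{13}t_{12}+t_{23}t_{12}+t_{21}t_{13}+t_{23}t_{13}\bigr).
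\]
By Theorem~\ref{theta}(1) and \eqref{flip}, the right side is
\[
t_{12}t_{13}+t_{12}t_{23}-t_{12}t_{13}+t_{13}t_{23},
\]
which equals the left side. Together with Theorem~\ref{Leibniz}, this proves Theorem~\ref{mainP}.\qed

\section{The star product and the Batalin--Vilkovisky operator}\label{quant}

We prove Theorem~\ref{mainQ}, first for $\mathcal A=E_*(\wG)$.

\medskip\noindent{\bf The case of even $d$.}
The operators $\theta_e$ commute, so $\theta_C=\prod_{e\in C}\theta_e$ is well defined. Let $\hbar_+,\hbar_-$ be central variables. A crossing edge from $S_p$ to $S_q$ has weight $\hbar_+$ if $p<q$ and weight $\hbar_-$ if $p>q$. The weight $w$ of a cut is the product of the weights of its crossing edges. Put
\begin{equation}\label{star}
(a*b)_\Gamma=\sum_{(S,T)}w(S,T)\,\theta_C(a_S\times b_T),
\end{equation}
where the sum runs over all cuts with two parts. The coefficient of each monomial in $\hbar_\pm$ has finitely many nonzero components. So \eqref{star} defines a product on $\mathcal A[[\hbar_+,\hbar_-]]$. It has unit $1$, and its constant term is $ab$.

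A cut $(S_1,S_2,S_3)$ of $\Gamma$ is the same as a cut $(S_1\cup S_2,S_3)$ together with a cut $(S_1,S_2)$ of $\Gamma|(S_1\cup S_2)$. Under this correspondence the set of crossing edges is a disjoint union, and the weights multiply. Theorem~\ref{theta} therefore gives
\[
((a*b)*c)_\Gamma=\sum_{(S_1,S_2,S_3)}w(S_1,S_2,S_3)\,\theta_C(a_{S_1}\times b_{S_2}\times c_{S_3}).
\]
Grouping $S_2$ with $S_3$ gives the same expression for $(a*(b*c))_\Gamma$. Hence $*$ is associative.

By \eqref{swap}, $(-1)^{|a||b|}b*a$ is obtained from $a*b$ by exchanging $\hbar_+$ and $\hbar_-$. So the graded commutator is $(\hbar_+-\hbar_-)\{a,b\}$ plus terms of order at least two. Setting $\hbar_+=\hbar$ and $\hbar_-=0$ proves statement (1).

\medskip\noindent{\bf The case of odd $d$.}
Put
\begin{equation}\label{BV}
(Da)_\Gamma=\sum_{\text{edges }e\text{ of }\Gamma}\theta_e(a_{\Gamma-e}).
\end{equation}
Clearly $D1=0$. The component $(D^2a)_\Gamma$ is the sum of $\theta_e\theta_{e'}(a_{\Gamma-e-e'})$ over ordered pairs of distinct edges. These terms cancel in pairs by Theorem~\ref{theta}(1).

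The component $(D(ab))_\Gamma$ is the sum of $\theta_e(a_S\times b_T)$ over the edges $e$ and the cuts $(S,T)$ of $\Gamma-e$ with no crossing edge. By Theorem~\ref{theta}(2), the terms with $e$ inside $S$ give $(Da)b$, and those with $e$ inside $T$ give $(-1)^{|a|}a\,Db$. In the remaining terms $e$ is the only crossing edge of a cut of $\Gamma$. Since $d$ is odd, $t(S,T)=\theta_e$, so these terms give $(-1)^{|a|}\{a,b\}$. This proves statement (2).

\medskip\noindent{\bf Forests.}
For $\mathcal A=E_*(G)$, use \eqref{star} and \eqref{BV} only for forests $\Gamma$. Every subgraph of a forest is a forest, so the computations above apply unchanged. A forest on $\nu$ vertices has at most $\nu$ edges, so $a*b$ is a polynomial in $\hbar$.\qed

\section{Symmetric classes and Chernov's algebra}\label{symmetric}

In this section $E=MSO$, all manifolds in $\fN$ are closed and oriented of dimension $n$, and $\kappa$ is the intersection kernel or the coincidence kernel. Let $\tau$ exchange the two factors of a product. In both cases
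\begin{equation}\label{tau}
\tau_*\kappa_{N,N'}=(-1)^{k+n}\kappa_{N',N},\qquad\tau^*u=(-1)^mu .
\end{equation}
The second formula holds because $\tau$ acts by $-1$ on the normal bundle of $\Delta$.

\begin{defin}[symmetric classes]
A \emph{reordering} $\beta\colon\Gamma\to\Gamma'$ is a bijection of vertices, marks and legs that preserves labels and incidence, but not necessarily the orders. It induces a homeomorphism $G^\Gamma\to G^{\Gamma'}$. Let $r(\beta)$ be the number of edges whose direction it reverses, and put
\[
\beta_\#=(-1)^{(n+1)r(\beta)}\beta_* .
\]
This is compatible with composition, and $\beta_\#=\beta_*$ for odd $n$. A class $a$ is \emph{symmetric} if $a_{\Gamma'}=\beta_\#a_\Gamma$ for every reordering $\beta$.
\end{defin}

A symmetric class amounts to a choice, for each unordered graph, of a class invariant under the $\#$-action of its automorphism group. So the next result gives an integral algebra that involves no numbering.

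\begin{prop}\label{invariant}
The symmetric classes form a Poisson subalgebra of $\Omega_*(\wG)$. For odd $d$ it is preserved by $D$. For even $d$, after inverting $2$, it is preserved by the star product \eqref{star} with $\hbar_\pm=\pm\hbar/2$.
\end{prop}

\begin{proof}
If $\beta$ preserves the direction of $e$, then $\beta_*\theta_e=\theta_{\beta e}\beta_*$ by Proposition~\ref{cap}(1), and hence $\beta_\#\theta_e=\theta_{\beta e}\beta_\#$. If $\beta$ reverses $e$, apply the same proposition to
\[
\tau\times\beta\colon P_e\times G^{\Gamma-e}\to P_{\beta e}\times G^{\Gamma'-\beta e}.
\]
By \eqref{tau} we get $\beta_*\theta_e=(-1)^{d+n}\theta_{\beta e}\beta_*$, and hence $\beta_\#\theta_e=-(-1)^d\theta_{\beta e}\beta_\#$. In both cases
\begin{equation}\label{equivariance}
\beta_\#\,t(S,T)=t(\beta S,\beta T)\,\beta_\# .
\end{equation}
Moreover, $\beta_\#$ commutes with cross products, and $\beta$ gives a bijection between the cuts of $\Gamma$ and those of $\Gamma'$. This proves the first assertion.

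For odd $d$, the map $\beta_\#$ commutes with all edge operators, hence with $D$. For even $d$ and $\hbar_-=-\hbar_+$, reversing a crossing edge changes the signs of both its weight and its operator. So $\beta_\#$ carries each term of \eqref{star} for $\Gamma$ to the corresponding term for $\Gamma'$.
\end{proof}

The reorderings of a forest $\Gamma$ with $\nu$ vertices correspond to the elements of $S_\nu$. For $\omega\in\Omega_*(G^\Gamma)$ put $\Nm\omega=\sum_{\beta\in S_\nu}\beta_\#\omega$.

Let $\Gamma_1,\Gamma_2$ be forests with $\nu_1,\nu_2$ vertices, let $\nu=\nu_1+\nu_2$, and let $\omega_l\in\Omega_*(G^{\Gamma_l})$. Order $\Gamma_1\sqcup\Gamma_2$ with $\Gamma_1$ first. Let $\theta_{ij}$ attach an edge from the vertex $i$ of $\Gamma_1$ to the vertex $j$ of $\Gamma_2$.

\begin{prop}\label{norm}
We have
\begin{align*}
(\Nm\omega_1)(\Nm\omega_2)&=\Nm(\omega_1\times\omega_2),\\
\{\Nm\omega_1,\Nm\omega_2\}&=(-1)^{d|\omega_1|}\sum_{i,j}\Nm\theta_{ij}(\omega_1\times\omega_2).
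\end{align*}
\end{prop}

\begin{proof}
Every $\beta\in S_\nu$ is uniquely a pair $(\beta_1,\beta_2)\in S_{\nu_1}\times S_{\nu_2}$ followed by a shuffle. The shuffles correspond to the ordered partitions $(S,T)$ of $\{1,\dots,\nu\}$ with $|S|=\nu_1$. This gives the first formula. By \eqref{equivariance},
\[
\beta_\#\theta_{ij}(\omega_1\times\omega_2)=t(S,T)(\beta_{1\#}\omega_1\times\beta_{2\#}\omega_2).
\]
For fixed $\beta$, as $(i,j)$ varies, the new edge runs once through all ways of joining $S$ to $T$. Summing gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainC}]
Now $n$ is odd and $d=2n-m$. Chernov's operations are
\begin{align*}
\omega_1\star\omega_2&=\frac1{\nu!}\Nm(\omega_1\times\omega_2),\\
\{\omega_1,\omega_2\}_{\rm Ch}&=\frac{(-1)^{(m+1)|\omega_2|}}{\nu!}\sum_{i,j}\Nm A_{i,j}(\omega_1,\omega_2).
\end{align*}
Here $A_{i,j}$ is defined in \cite[Definition 2.4]{Ch}. For suitable representatives $V_l\to G^{\Gamma_l}$ of $\omega_l$, it is given by the transverse preimage $W$ of $\Delta$ in $V_1\times N_i\times V_2\times N_j$. Both $\Delta$ and $W$ are oriented there with the normal frame last.

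By Remark~\ref{transverse}, the same manifold $W$ represents $\theta_{ij}(\omega_1\times\omega_2)$, and we only have to compare orientations. Passing to the order of factors $N_i\times N_j\times V_1\times V_2$ gives the sign $(-1)^{n|\omega_2|}$. Putting the normal frame first gives $(-1)^m$ for $\Delta$ and $(-1)^{m\dim W}$ for $W$, where $\dim W=|\omega_1|+|\omega_2|+2n-m$. Therefore
\[
\theta_{ij}(\omega_1\times\omega_2)=(-1)^{n|\omega_2|+m(|\omega_1|+|\omega_2|)}A_{i,j}(\omega_1,\omega_2).
\]
Since $n$ is odd and $d\equiv m\bmod2$, it follows that
\begin{equation}\label{averaged}
\{\omega_1,\omega_2\}_{\rm Ch}=\frac{(-1)^{d|\omega_1|}}{\nu!}\sum_{i,j}\Nm\theta_{ij}(\omega_1\times\omega_2).
\end{equation}

On symmetric classes with $\nu$ vertices, $\Nm$ is multiplication by $\nu!$. So Proposition~\ref{norm} gives the two formulas of the theorem. Rationally, $\Omega_*(G)$ is the direct sum of $\ker\Nm$ and the symmetric classes, and $\Nm$ is bijective on the latter. All of Chernov's products and brackets are symmetric. The two formulas therefore show that they vanish whenever one argument lies in $\ker\Nm$. This gives the stated decomposition.
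\end{proof}

\begin{remark}[the coincidence bracket]
For odd $n$ and the coincidence kernel, take the right side of \eqref{averaged} as the definition of a bracket. The last paragraph of the proof applies verbatim. So this bracket and $\star$ form a Poisson algebra with $d=n-m$. With our orientation conventions, this proves the identities of \cite[Theorem E.1]{Ch} without the transversality assumption made there.
\end{remark}

\section{Examples}\label{examples}

Let $E=MSO$ and use the intersection kernel. We assume that $M$ and all the $n$-manifolds in $\fN$ are closed, connected and oriented. For $\alpha\in\Omega_*(M)$, let $\alpha^N\in\Omega_*(C(N,M))$ be its image under the inclusion of the constant maps.

For a nonempty connected graph $\Gamma$, the garlands whose maps are all constant give an inclusion $\iota\colon P^\Gamma\times M\to G^\Gamma$. It has a left inverse, which records the marked points and the value of one map at a fixed point. So $\iota_*$ is injective.

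\begin{example}[torsion, in odd and even dimensions]\label{torsion}
Let $N\ne N'$, for instance $S^n$ and $(S^1)^n$ with $n\ge2$. Let $\Gamma$ have two vertices, labelled $N$ and $N'$, and one edge. Only one cut contributes to the following component, and Remark~\ref{transverse} gives
\[
\{\alpha^N,\alpha'^{N'}\}_\Gamma=\pm\,\iota_*\bigl([N\times N']\times(\alpha\bullet\alpha')\bigr),
\]
where $\bullet$ is the intersection product of $M$. Take $M=\R P^3$, $\alpha=[M]$ and $\alpha'=[\R P^1]$. The class $[N\times N']\times\alpha'$ is nonzero already in integral homology, so the bracket is nonzero. But $\alpha'$ has order $2$, so the rational bracket vanishes.
\end{example}

\begin{example}[a term that transversality cannot define]\label{cycle}
Suppose $\chi(M)\ne0$, so that $d$ is even. Let $\Gamma$ have two vertices, labelled $N\ne N'$, and two edges $e,e'$. Put $\omega=[M]^N\times[M]^{N'}$. The $\Gamma$-component of $[M]^N*[M]^{N'}$ is $\hbar^2\theta_e\theta_{e'}\omega$.

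As above, $\theta_{e'}\omega=\pm\iota_*[P_{e'}\times M]$. The map $P_e\times P_{e'}\times M\to P_e\times G^{\Gamma-e}$ lands in $G^\Gamma$, and it pulls $u_e$ back to the Euler class of $M$, up to sign. By Proposition~\ref{cap}(1),
\[
\theta_e\theta_{e'}\omega=\pm\chi(M)\,\iota_*[P^\Gamma\times\pt]\ne0 .
\]

Now let $m>2n$. Suppose that $\omega$ is represented by a smooth family of maps, parametrized by $V$, for which the evaluation map $P_e\times P_{e'}\times V\to(M\times M)^2$ is transverse to $\Delta\times\Delta$. Since $\theta_{e'}\omega\neq0$, the equation of $e'$ has a solution $(z,v)$. Then $(z,z,v)$ solves both equations. At this point the derivative in the normal directions has the form
\[
(\zeta,\zeta',\eta)\mapsto(B\zeta+A\eta,\ B\zeta'+A\eta),\qquad B\colon\R^{2n}\to\R^m .
\]
This map can be onto only if $B$ is onto, which is impossible. So $\omega$ has no transverse representative.
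\end{example}

\begin{example}[no further multilinear identities]
Let $N_1,\dots,N_r\in\fN$ be distinct, and put $a_i=[M]^{N_i}$. The Poisson axioms reduce every multilinear expression in the $a_i$ to an integer combination of monomials of the following kind. A monomial is a product, over the blocks of a partition of $\{1,\dots,r\}$, of brackets $\{\dots\{a_{i_1},a_{i_2}\},\dots,a_{i_s}\}$ in which $i_1$ is the least element of the block. To it we associate the forest $\Gamma$ with labels $N_1,\dots,N_r$ that is the union of the paths $i_1,i_2,\dots,i_s$.

A monomial can have a nonzero component at $\Gamma$ only if its blocks are the components of $\Gamma$ and every initial segment of each of its brackets spans a connected subgraph. Only the monomial we started from has this property. By Remark~\ref{transverse}, its component is, up to sign, the cross product of the classes $\iota_*[P^\Lambda\times M]$ over the paths $\Lambda$. This class has infinite order, so the monomials are linearly independent. Thus, if $\fN$ is infinite, every multilinear identity satisfied by the product and the bracket follows from the Poisson axioms, for either parity of $n$.
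\end{example}

\appendix

\section{Proof of Theorem~\ref{ANR}}\label{appANR}

We use the following standard facts \cite[Chapters II and III]{Hu}. Manifolds and Banach spaces are ANRs. Finite products, open subsets and retracts of ANRs are ANRs. A map from a closed subset of a metrizable space to an ANR extends to a neighborhood of that subset.

The empty graph gives a point, so assume that $\Gamma$ is nonempty. Choose a metric $\rho$ on the compact space $K=\bigsqcup_vN_v$. A point $x\in P^\Gamma$ assigns a point $x_\ell\in K$ to every leg $\ell$. A \emph{jump} is an ordered pair $(\ell,\ell')$ of legs of one mark, possibly equal. A map $f$ defined on $K$ \emph{fits} $x$ if $f(x_\ell)=f(x_{\ell'})$ for every jump. Thus $G^\Gamma$ is the space of pairs $(x,f)$ with $f\in C(K,M)$ fitting $x$.

\medskip\noindent{\bf A distance that depends on the marked points.}
For $y,z\in K$ put
\[
\rho_x(y,z)=\min\bigl(\rho(y,x_{\ell_1})+\rho(x_{\ell_1'},x_{\ell_2})+\dots+\rho(x_{\ell_s'},z)\bigr).
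\]
The minimum is over the sequences of jumps $(\ell_1,\ell_1'),\dots,(\ell_s,\ell_s')$ that belong to distinct marks. The empty sequence is allowed and gives $\rho(y,z)$. Then:
\begin{enumerate}
\item[(a)] $\rho_x(y,z)$ is nonnegative and continuous in $(x,y,z)$, and $\rho_x(y,y)=0$;
\item[(b)] if $f$ fits $x$ and $\rho_x(y,z)=0$, then $f(y)=f(z)$;
\item[(c)] $\rho_x(x_\ell,z)=\rho_x(x_{\ell'},z)$ for every jump $(\ell,\ell')$.
\end{enumerate}
Property (a) holds because there are finitely many sequences. Property (b) holds because every summand of a minimizing sequence is zero.

For (c), take a sequence realizing $\rho_x(x_{\ell'},z)$. If it does not use the mark of $\ell$, put $(\ell,\ell')$ in front of it. If its $i$th jump belongs to that mark, replace its first $i$ jumps by $(\ell,\ell_i')$. In both cases we get $\rho_x(x_\ell,z)\le\rho_x(x_{\ell'},z)$, and (c) follows by symmetry.

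\medskip\noindent{\bf The retraction for a Euclidean target.}
For $x\in P^\Gamma$ and $f=(f^1,\dots,f^L)\in C(K,\R^L)$ put
\[
\delta(x,f)=\sum_{\text{jumps}}|f(x_\ell)-f(x_{\ell'})|.
\]
If $\delta(x,f)=0$, put $R(x,f)=f$. Otherwise define $R(x,f)$ coordinatewise by
\begin{equation}\label{envelope}
R(x,f)^i(y)=\min_{z\in K}\Bigl(f^i(z)+\frac{\rho_x(y,z)}{\delta(x,f)}\Bigr).
\end{equation}
By (a) and (c), $R(x,f)$ is a continuous map that fits $x$. We claim that
\[
R\colon P^\Gamma\times C(K,\R^L)\to C(K,\R^L)
\]
is continuous. On the open set where $\delta>0$ this follows from (a) and the compactness of $K$.

It remains to consider a sequence $(x_j,f_j)\to(x,f)$ with $\delta(x,f)=0$ and $\delta_j=\delta(x_j,f_j)>0$. Then $\delta_j\to0$. Suppose that $R(x_j,f_j)$ does not converge uniformly to $f$. After passing to a subsequence, there are $\varepsilon>0$, a coordinate $i$ and points $y_j$ with
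\begin{equation}\label{bad}
|R(x_j,f_j)^i(y_j)-f^i(y_j)|\ge\varepsilon .
\end{equation}
Let $z_j$ realize the minimum in \eqref{envelope} for $x_j,f_j,y_j$. Comparing with the value at $z=y_j$ gives
\[
f_j^i(z_j)\le R(x_j,f_j)^i(y_j)\le f_j^i(y_j),\qquad \rho_{x_j}(y_j,z_j)\le2\delta_j\|f_j^i\|_\infty .
\]
We may assume that $y_j\to y$ and $z_j\to z$. Then $\rho_x(y,z)=0$ by (a), and $f(y)=f(z)$ by (b). So the upper and lower bounds for $R(x_j,f_j)^i(y_j)$ both tend to $f^i(y)$. This contradicts \eqref{bad} and proves the claim.

\medskip\noindent{\bf The target $M$.}
Embed $M$ in $\R^L$, and let $\pi\colon O\to M$ be the retraction of an open tubular neighborhood. The set
\[
\mathcal U=\{(x,f):R(x,f)(K)\subset O\}
\]
is open in the ANR $P^\Gamma\times C(K,\R^L)$ and contains $G^\Gamma$. The map $(x,f)\mapsto(x,\pi\circ R(x,f))$ is a retraction of $\mathcal U$ onto $G^\Gamma$. Hence $G^\Gamma$ is an ANR.\qed

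\section{Proof of Proposition~\ref{cap}}\label{appcap}

Two maps from a metrizable space $Y$ to an ANR that agree on a closed set $Z$ are homotopic on a neighborhood of $Z$. To see this, extend the evident map on $(Y\times\{0,1\})\cup(Z\times[0,1])$ to a neighborhood, and use the compactness of $[0,1]$.

\medskip\noindent{\bf Existence and uniqueness.}
Choose a retraction $r\colon U_0\to Z$ of an open neighborhood of $Z$ in $X$. The map $E_*(Z)\to E_*(U_0)$ is injective. This gives uniqueness, and it lets us check identities in $E_*(U_0)$.

By naturality, the classes $\gamma\cap x_U$ are compatible with inclusions of neighborhoods. Put $\zeta=r_*(\gamma\cap x_{U_0})$, and let $U\supset Z$ be open. The inclusion and $r$ are two maps from $U\cap U_0$ to the ANR $U$ that agree on $Z$. So they are homotopic on some smaller open neighborhood $U'$ of $Z$. Since $\zeta=r_*(\gamma\cap x_{U'})$, the image of $\zeta$ in $E_*(U)$ equals the image of $\gamma\cap x_{U'}$, which is $\gamma\cap x_U$.

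\medskip\noindent{\bf Properties (1) and (2).}
Property (1) is the naturality of the cap product for the map of pairs
\[
(\phi^{-1}U_0,\phi^{-1}U_0\setminus Z')\to(U_0,U_0\setminus Z).
\]
Property (2) is the rule for cap products of cross products in the neighborhoods $U_0\times Y$ and $Y\times U_0$, which retract onto $Z\times Y$ and $Y\times Z$.

\medskip\noindent{\bf Property (3).}
Put $U=U_0$ and $U_2=U\cup(X\setminus Z_1)$. Then $U_2$ is an open neighborhood of $Z_2$, and excision gives an isomorphism
\begin{equation}\label{excision}
E_*(U,U\setminus Z_1)\cong E_*(U_2,X\setminus Z_1).
\end{equation}
Let $y=\gamma_2\cap_{Z_2}x$. Let $y'\in E_*(U,U\setminus Z_1)$ be the image of
\[
y_{U\cap Z_2}\in E_*\bigl(U\cap Z_2,(U\cap Z_2)\setminus Z\bigr).
\]
By naturality, the left side of (3) has image $\gamma_1\cap y'$ in $E_*(U)$.

Under \eqref{excision}, the class $y'$ corresponds to the image of $y$. By the definition of $y$, this is the image of $\gamma_2\cap x_{U_2}\in E_*(U_2)$, where $x_{U_2}\in E_*(U_2,U_2\setminus Z_2)$.

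On the other hand, $U\setminus Z=(U\setminus Z_1)\cup(U\setminus Z_2)$. So the class $x_U\in E_*(U,U\setminus Z)$ gives $\gamma_2\cap x_U\in E_*(U,U\setminus Z_1)$. The classes $x_U$ and $x_{U_2}$ have the same image in $E_*(U_2,U_2\setminus Z)$. By naturality, $\gamma_2\cap x_U$ and $\gamma_2\cap x_{U_2}$ therefore have the same image in $E_*(U_2,X\setminus Z_1)$. Hence $y'=\gamma_2\cap x_U$, and
\[
\gamma_1\cap y'=(\gamma_1\cup\gamma_2)\cap x_U .
\]
This is the image in $E_*(U)$ of the right side of (3).\qed

\end{document}
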